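\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{stated}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]\itshape}{\end{trivlist}}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\A{\mathbb{A}}
\def\p{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\OO{\mathcal{O}}
\def\HH{\mathcal{H}}
\def\YY{\mathcal{Y}}
\def\FF{\mathcal{F}}
\def\Qb{\overline{Q}}
\def\qg{\overline{Q}_1(G(r,n),d)}
\def\qp{\overline{Q}_1(\p^{n-1},d)}
\def\up{\mathsf{U}}
\def\dn{\mathsf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title{Betti Numbers and Mori Chambers of\\ Stable Quotient Spaces in Genus One}
\author{Claude}
\date{Autonomous unpublished manuscript}

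\begin{document}
\maketitle

\begin{abstract}
Cooper found the Poincar\'e polynomial of the stable quotient space $\qg$ for $r=n=1$, and its nef cone for $r=1$. We give a closed formula for the Poincar\'e polynomial for all $r,n,d$. For projective space it is a dihedral cycle index plus a geometric sum. For other Grassmannians the moduli space is in general reducible, and the formula rests on a purity theorem. When $r,d\ge2$ the Picard number is 3, and we compute the nef cone. We then carry out Mori's program for $\qp$ when $n\le2$. In every degree it is a Mori dream space, and its walls and stable base loci are determined by the sum of the squares of the torsion lengths of a quotient.
\end{abstract}

\section{Introduction}

The stable quotient spaces of Marian, Oprea and Pandharipande \cite{MOP} compactify spaces of maps from curves to a Grassmannian $G(r,n)$. They allow base points where a stable map would have rational tails. In genus one without markings the domain is a smooth curve or a cycle of rational curves, and for $r=1$ the moduli stack is smooth.

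Cooper \cite{C} studied this smooth case. She showed that the coarse space of $\qp$ is projective, with Picard number 2 for $d\geq2$, and computed its nef cone. She gave a closed formula for the Poincar\'e polynomial when $n=1$. For $n\ge2$ she found $h^2$, proved that the odd cohomology vanishes, and treated the cases $n=d\le4$ by torus localization. Her introduction asks for the Betti numbers in general, and whether Mori's program can be run on these spaces.

Several neighboring spaces have been studied. In genus zero, the Betti numbers of stable map spaces are due to Getzler and Pandharipande \cite{GP} for projective space and to Bagnarol \cite{Ba} for Grassmannians. In genus one, Kannan and Song \cite{KS} computed the Euler characteristics of stable map spaces to projective space, and Song \cite{So} described the homology of the Vakil--Zinger spaces. Kiem \cite{Ki} computed the Hodge numbers of the Hassett space $\overline M_{1,0|d}$ of curves with $d$ light points. Summing over cycles of rational curves modulo the dihedral group is a device used in \cite{Ge}, \cite{C} and \cite{KS}, and we use it too. On the birational side, the case $n=1$ is related to the models of $\overline M_{1,d}$ with elliptic singularities in \cite{Sm}, \cite{Po} and \cite{BKN}.

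Our aim is to remove the restrictions on the target from Cooper's formula and her nef cone, and to go from the nef cone to the full chamber decomposition. The tools are weights, counting over finite fields, and a study of how elliptic functions degenerate. The results are as follows.

For projective space the Poincar\'e polynomial has a short expression. Put $p_l=1+t^{2l}+\dots+t^{2nl}$, and let $\phi$ be Euler's function.

\begin{stated}{Theorem \ref{rankone}}
For all $n,d\ge1$,
\begin{equation}\label{cycleindex}
P_{\qp}(t)=\sum_{j=1}^{nd-1}t^{2j}+\frac1{2d}\sum_{l\mid d}\phi(l)\,p_l^{d/l}+
\begin{cases}\frac12\,p_1p_2^{(d-1)/2}& d\text{ odd},\\[2pt]
\frac14\,(p_1^2+p_2)\,p_2^{d/2-1}& d\text{ even}.\end{cases}
\end{equation}
\end{stated}

For $n=1$ this is Cooper's formula. (In the first arXiv version of \cite{C}, the exponent $d/2-2$ should read $d/2-1$.)

For $r\ge2$ smoothness is lost: $\Qb_1(G(2,4),2)$ already has components of dimensions 8 and 9. Virtual Poincar\'e polynomials need not give the Betti numbers of such a space. Here they do.

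\begin{stated}{Theorem \ref{pure}}
For all $r,n,d$ and $i$, $H^i(\qg,\Q)$ is pure of weight $i$.
\end{stated}

Theorem \ref{formula} then gives the generating function of the Poincar\'e polynomials in closed form, for every Grassmannian. It shows exactly how far Cooper's vanishing theorem extends.

\begin{stated}{Corollary \ref{odd}}
The odd rational cohomology of $\qg$ vanishes if and only if $\min(r,d)\le10$.
\end{stated}

Let $\lambda$ be the Hodge class, $\pi$ the universal curve and $S$ the universal subsheaf. Put $\HH=\pi_*c_1(S)^2$ and $\Theta=\pi_*c_2(S)$. Let $\tau(d,r)$ be the Tur\'an number, the maximum of $\sum_{i<j}d_id_j$ over nonnegative integers with $d_1+\dots+d_r=d$.

\begin{stated}{Theorem \ref{nef}}
For $r,d\ge2$, $\qg$ has Picard number 3, and its nef cone is spanned by $\lambda$, $\HH+d^2\lambda$ and $\Theta+\tau(d,r)\lambda$.
\end{stated}

If the torsion of a quotient is supported at $k$ points, with lengths $e_1,\dots,e_k$, we call $\sum e_i^2$ its \emph{energy}.

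\begin{stated}{Theorem \ref{mori}}
Let $n\le2$ and $d\ge2$. Then $\qp$ is a Mori dream space. The stable base locus of $\HH+\mu\lambda$ is the set of quotients of energy greater than $\mu$. The Mori chambers are bounded by $\lambda$ and the classes $\HH+(\sum e_i^2)\lambda$, where $(e_i)$ runs over the partitions of $d$ and, if $n=2$, also over the partitions of $0,1,\dots,d-2$.
\end{stated}

Cooper's divisors $D_j$, $D_b$, $D_{fd}$ are positive multiples of $\lambda$, $\HH+d\lambda$, $\HH+d^2\lambda$. For $n=1$ we thus recover her effective cone. For $n=2$ the effective cone is spanned by $\lambda$ and $\HH$, so it is strictly larger than the one stated in the first arXiv version of \cite{C}.

We do not determine whether $\qp$ is always a Mori dream space for $n\ge3$, nor its effective cone. The dimension count in Proposition \ref{limits} works because the limits considered there forget part of the map. For $n\ge3$ they would remember its image curve.

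\subsection{Notation and conventions}

Fix $1\le r\le n$ and $d\ge1$, and write $G=G(r,n)$ and $\Qb=\qg$. A point of $\Qb$ is a curve $C$, either smooth of genus one or a cycle of rational curves, with a subsheaf $S\subset\OO_C^n$ of rank $r$ and degree $-d$. It is required that $S$ be a subbundle at the nodes and have negative degree on every component. The stack $\Qb$ is proper and Deligne--Mumford. The analogous stack $\Qb_{0,2}(G,d)$ of chains with two marked ends is in addition smooth \cite{MOP}, \cite{To}. The relative dualizing sheaf of $\pi$ is $\pi^*\lambda$.

We write $[k]_q=1+q+\dots+q^{k-1}$, and $\binom nk_q$ for the Gaussian binomial coefficient.

\section{Purity}

\subsection{Preliminaries on weights}

All our stacks are defined over $\Q$, and for given $r,n,d$ only finitely many occur. In this section and the next we reduce them modulo a large prime $p$ and use $\ell$-adic cohomology. This preserves the Betti numbers and weights of $\Qb$ \cite{De74}. We use two facts from \cite{De80}. The group $H^i_c$ has weights $\le i$. On a smooth space, $H^i$ of a lisse sheaf that is pure of weight $b$ has weights $\ge i+b$.

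Call $f:X\to B$ \emph{pure} if every $R^if_!\overline\Q_\ell$ is lisse and pure of weight $i$. Smooth proper maps are pure, and purity passes to fiber products and to total spaces of vector bundles. Since connecting maps vanish by weights, we also have:

\begin{itemize}
\item[$(*)$] If a closed subset $Z\subset X$ and its complement are pure over $B$, then so is $X$, and restriction to $Z$ is surjective on $R^if_!$.
\end{itemize}

The next lemma is a standard use of the Fourier transform \cite{La}.

\begin{lem}\label{fourier}
Let $\varphi:V_0\to V_1$ be a map of vector bundles on a $B$-scheme. Then $\ker\varphi\subset V_0$ is pure over $B$ if and only if $\ker\varphi^*\subset V_1^*$ is.
\end{lem}

\begin{proof}
Pull back an Artin--Schreier sheaf to $V_0\oplus V_1^*$ by the function $\xi(\varphi v)$. On a vector space, the pullback by a nonzero linear form has no compactly supported cohomology. So the direct image with proper supports on $V_0$ is the constant sheaf on $\ker\varphi$, and that on $V_1^*$ is the constant sheaf on $\ker\varphi^*$, each up to a twist and shift $(-k)[-2k]$. Now push both to $B$.
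\end{proof}

\subsection{The main stratum}

Let $E\to B$ be an elliptic curve over a smooth variety. Let $X_{r,n}$ be the relative Quot scheme of rank $r$ subsheaves of $\OO^n_E$; it is empty unless $0\le r\le n$. Statements about it are meant degree by degree. We embed $X_{r-1,n-1}$ in $X_{r,n}$ by $S\mapsto S\oplus\OO$.

\begin{prop}\label{quot}
$X_{r,n}$ is pure over $B$, and restriction to $X_{r-1,n-1}$ is surjective on the cohomology of the fibers.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The statement is local on $B$, so assume $\omega_{E/B}$ is trivial. Stratify by the intersection of $S$ with the last summand $\OO$, as in \cite{Bi}, and let $S'$ be the image of $S$ in $\OO^{n-1}$.

The locus where $S\cap\OO=\OO(-D)$ with $\deg D\le e$ is closed. The stratum where $\deg D=e$ is the vector bundle of rank $e(r-1)$ over $X_{r-1,n-1}\times_B\mathrm{Sym}^eE$ with fiber $\Hom(S',\OO_D)$. These strata are pure by induction, and the one with $e=0$ is $X_{r-1,n-1}$. By $(*)$, both assertions follow once we show that the open stratum $S\cap\OO=0$ is pure.

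The open stratum consists of pairs $(S',\,S'\to\OO)$ with $S'\in X':=X_{r,n-1}$. It is the kernel of a two-term complex of bundles on $X'$ representing $R\pi_*S'^*$. By Serre duality the kernel of the transpose is
\[
Y=\{(S',v)\in X'\times\A^{n-1}: v\in H^0(S')\},
\]
and by Lemma \ref{fourier} it is enough to prove that $Y$ is pure.

Let $P\subset X'\times\p^{n-2}$ be the projectivization of $Y$. It is a bundle over $\p^{n-2}$ with fiber $X_{r-1,n-2}$, trivial over the standard cells, so it is pure. Let $\widetilde Y$ be the total space of $\OO_P(-1)$. The proper map $\widetilde Y\to Y$ is an isomorphism away from the zero sections $P$ and $X'$. This gives a long exact sequence of sheaves on $B$, with stalks
\[
\cdots\to H^i_c(Y)\to H^i_c(\widetilde Y)\oplus H^i(X')\to H^i(P)\to\cdots .
\]
The image of $H^i_c(\widetilde Y)$ is $h\cdot H^{i-2}(P)$, where $h$ is the hyperplane class. By induction $H^*(X')$ surjects onto the cohomology of the fibers of $P\to\p^{n-2}$. By the Leray--Hirsch theorem, $H^*(P)$ is therefore generated by $H^*(X')$ and $h$. So the map to $H^i(P)$ is surjective for all $i$, and $Y$ is pure.
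\end{proof}

Let $Q^{sm}\subset\Qb$ be the locus where $C$ is smooth.

\begin{cor}\label{smooth}
$H^i(Q^{sm})$ has weights $\ge i$.
\end{cor}

\begin{proof}
Take for $B$ the modular curve of full level 3, and let $X$ be the degree $d$ part of $X_{r,n}$. By Proposition \ref{quot} and the Leray spectral sequence, $H^i(X)$ has weights $\ge i$. The scheme $X$ is a finite \'etale cover of the universal curve over $Q^{sm}$. Thus $X\to Q^{sm}$ is smooth, projective and surjective, and pullback is injective on cohomology.
\end{proof}

\subsection{Boundary strata}

For $k\ge1$ let $\Gamma_k$ be the stack of $k$-tuples of points in the spaces $\Qb_{0,2}(G,d_i)$, with $d_i>0$ and $\sum d_i=d$, such that in cyclic order each chain ends at the point of $G$ where the next begins. Gluing makes $\Gamma_k$ an \'etale cover of degree $2k$ of the stack $\Delta_k$ of stable quotients with a chosen set of $k$ nodes.

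\begin{lem}\label{cycles}
$H^i(\Gamma_k)$ is pure of weight $i$.
\end{lem}

\begin{proof}
The argument is Springer's \cite{Sp}. By $GL_n$-equivariance, the map $\Gamma_k\to G$ recording the initial point is trivial over each Schubert cell. So it is enough to treat its fiber over a point $W$.

Let $\Lambda$ be the stack of $k$ consecutive chains starting at $W$, with free final point $ev:\Lambda\to G$. Each evaluation map is an equivariant, locally trivial fibration, so $\Lambda$ is smooth and proper. Our fiber is $ev^{-1}(W)$.

A one-parameter subgroup fixing $W$ contracts an open cell $U\cong\A^{r(n-r)}$ to $W$. The cohomology of an equivariant complex on $U$ equals its stalk at $W$ \cite{Sp}. Applied to $Rev_*\overline\Q_\ell$, this gives $H^i(ev^{-1}U)=H^i(ev^{-1}W)$. The first space is smooth and the second is proper, so the weight is $i$.
\end{proof}

\begin{lem}\label{transverse}
Near a point where $C$ has $k$ nodes, $\Qb$ has a smooth cover that is smooth over a product $Z\times\A^k$, where the coordinates of $\A^k$ are the smoothing parameters of the nodes.
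\end{lem}

\begin{proof}
Put $F=S^*$. Let $T$ be a smooth chart at $(C,F)$ of the stack of nodal curves with a vector bundle. This stack is smooth over the stack of curves. Near our point, $R\pi_*F$ is represented by a map $\varphi:T\to\Hom(H^0(F),H^1(F))$. Along deformations of $F$ on the fixed curve $C$, the derivative of $\varphi$ is the cup product. As $\omega_C$ is trivial, its transpose is
\[
H^0(F)\otimes H^0(S)\to H^0(F\otimes S).
\]
Sections of $S$ are constant vectors in $\OO^n$, so $H^0(S)\otimes\OO\to S$ is injective, and hence so is this map. Therefore $T\to\Hom(H^0(F),H^1(F))\times\A^k$ is smooth at our point. The pullback of $\Qb$ to $T$ is open in the scheme of pairs $(t,s)$ with $s\in H^0(F)^n$ and $\varphi(t)s=0$. So we may take $Z=\{(\varphi,s):\varphi s=0\}$.
\end{proof}

\begin{thm}\label{pure}
$H^i(\qg,\Q)$ is pure of weight $i$.
\end{thm}

\begin{proof}
Let $j:Q^{sm}\to\Qb$ be the inclusion. By Lemma \ref{transverse}, smooth base change and the K\"unneth formula, $R^kj_*\overline\Q_\ell$ has the same description as for a normal crossing divisor. It is the direct image from $\Delta_k$ of the sign local system of the $k$ nodes, twisted by $(-k)$. That local system is trivial on $\Gamma_k$. By Lemma \ref{cycles}, the term $E_2^{a,k}$ of the Leray spectral sequence of $j$ is pure of weight $a+2k$ for $k\ge1$.

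The kernel of $H^i(\Qb)=E_2^{i,0}\to H^i(Q^{sm})$ is filtered by subquotients of the terms $E_2^{i-k-1,k}$, $k\geq1$. These have weight $i+k-1\ge i$. With Corollary \ref{smooth}, this shows that $H^i(\Qb)$ has weights $\ge i$. It has weights $\le i$ by properness.
\end{proof}

\section{The Poincar\'e polynomial}

We now count points over $\F_q$, weighting each by the inverse of the order of its automorphism group. The variable $x$ records the degree.

\subsection{The main stratum}

Put $\eta=1-a+q$ and
\[
\zeta(x)=\frac{1-ax+qx^2}{(1-x)(1-qx)}=1+\frac{\eta x}{(1-x)(1-qx)}.
\]
This is the zeta function of an elliptic curve with $\eta$ points. Let $N_{r,n}(x)$ be the sum, over lattice paths from $(0,n-r)$ to $(n,r)$, of the product of the weights of the steps. The steps allowed are:
\begin{itemize}
\item $(1,1)$, with weight $\zeta(q^hx)$ if it starts at height $h$;
\item $(1,-1)$, with weight $1$;
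\item $(2,0)$, with weight $q^i-1$ if its midpoint has abscissa $i$.
\end{itemize}

\begin{lem}\label{paths}
On an elliptic curve over $\F_q$ with $\eta$ points, the sum of $x^{-\deg S}$ over rank $r$ subsheaves $S\subset\OO^n$ is $N_{r,n}(x)$.
\end{lem}

\begin{proof}
Count the strata in the proof of Proposition \ref{quot}. In degree $d$ the open stratum has $q^d\,\#Y$ points, by Riemann--Roch. So the sum satisfies
\[
N_{r,n}(x)=\zeta(q^{r-1}x)N_{r-1,n-1}(x)+N_{r,n-1}(qx)+(q^{n-1}-1)N_{r-1,n-2}(qx),
\]
with $N_{0,0}=1$. The path sum satisfies the same recursion: remove the last step, and lower the path by one unless that step was $(1,1)$.
\end{proof}

Every smooth genus one curve over $\F_q$ has a rational point, and its automorphism group has order $\eta\,|\Aut(E,0)|$. Hence the generating function of $\#Q^{sm}(\F_q)$ over $d\geq1$ is
\begin{equation}\label{smoothcount}
\sum_{E/\F_q}\frac1{|\Aut(E,0)|}\cdot\frac{N_{r,n}(x)-N_{r,n}(0)}{\eta}.
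\end{equation}
The coefficients of the last fraction are polynomials in $a$ and $q$.

\subsection{A single rational component}

Let $P\subset\p^1_{\F_q}$ be a reduced divisor of degree 2, and let $W\subset\OO_P^n$ be a free summand of rank $r$. Let $M(W)$ be the sum of $x^{-\deg S}$ over the $S\subset\OO^n_{\p^1}$ that are subbundles along $P$ with fiber $W$. Let $A_\rho(W)$ be the number of subspaces $A\subset\F_q^n$ of dimension $r-\rho$ with $A\otimes\OO_P\subset W$.

\begin{lem}\label{component}
$\displaystyle M(W)=\sum_{\rho=0}^rA_\rho(W)\,\frac{|GL_\rho(\OO_P)|}{|GL_\rho(\F_q)|}\prod_{i=1}^\rho\frac{x}{1-q^{n-r+i}x}$.
\end{lem}

\begin{proof}
Fix $A=H^0(S)$, of dimension $r-\rho$. Then $S/(A\otimes\OO)\cong F^*(-1)$, where $F$ is a sum of $\rho$ line bundles of degree $\ge0$. We have $h^0(F(-1))=\deg F$ and $h^1(F(-1))=0$. So there are $|GL_\rho(\OO_P)|\,q^{(n-r+\rho)\deg F}$ maps $F^*(-1)\to(\F_q^n/A)\otimes\OO$ with image $W/(A\otimes\OO_P)$ along $P$. They are injective, and $\Aut F$ permutes them freely. It remains to replace $x$ by $q^{n-r}x$ in the identity
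\[
|GL_\rho(\F_q)|\sum_F\frac{(q^\rho x)^{\deg F}}{|\Aut F|}=\prod_{i=1}^\rho\frac1{1-q^ix}.
\]
Both sides count the submodules of finite colength in $\F_q[z]^\rho$. The left side counts them as images of maps $F^*\to\OO^\rho$ invertible at $\infty$, and the right side by Hermite normal form.
\end{proof}

For $0\le j\le\min(r,n-r)$ define
\begin{align*}
m_j&=\binom nj_q-\binom n{j-1}_q,\\
w_j&=\binom nj_q\,\frac{\binom{n-2j}{r-j}_q^2}{\binom{n-2j}{r-j}_{q^2}}\;\prod_{i=j}^{2j-1}\frac{q^n-q^i}{q^n+q^{i-1}},\\
\kappa_j^\pm(q,x)&=\frac1{q\mp1}\Bigl(\,\prod_{i=j}^{r-1}\frac{1\mp q^ix}{1-q^{n-i}x}-1\Bigr).
\end{align*}

We recall the harmonic analysis of finite Grassmannians \cite{Del}, \cite{Du}. Let $\FF_r$ be the space of real functions on $G(r,n)(\F_q)$, with the standard inner product. Summation over incident subspaces defines adjoint operators $\up:\FF_{r-1}\to\FF_r$ and $\dn:\FF_r\to\FF_{r-1}$. For $h\in\ker(\dn|\FF_j)$ put $h^{(r)}(W)=\sum_{A\subset W}h(A)$. These functions form a subspace $\FF_{r,j}\cong\ker(\dn|\FF_j)$, and $\FF_r$ is the orthogonal sum of the $\FF_{r,j}$ for $0\le j\le\min(r,n-r)$. Moreover
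\begin{equation}\label{updown}
\up h^{(r-1)}=[r-j]_q\,h^{(r)},\qquad \dn h^{(r+1)}=q^j[n-r-j]_q\,h^{(r)}.
\end{equation}

If $P=\{0,\infty\}$, then $M$ is a function of two subspaces, hence an operator $M^+$ on $\FF_r$. If $P$ is a point of degree 2, then $M$ is a function $M^-$ on $G(\F_{q^2})$. Let $\delta_r$ be the indicator function of $G(r,n)(\F_q)$ in $G(r,n)(\F_{q^2})$, and let $\delta_{r,j}$ be its components in the decomposition over $\F_{q^2}$.

\begin{lem}\label{eigen}
(i) $K:=(M^+-1)/(q-1)$ acts on $\FF_{r,j}$ by the scalar $\kappa_j^+$.

(ii) $\nu:=(M^--\delta_r)/(q+1)$ equals $\sum_j\kappa_j^-\delta_{r,j}$.

(iii) $\|\delta_{r,j}\|^2=w_j$.
\end{lem}

\begin{proof}
We use the $q$-Chu--Vandermonde identity \cite{GR} in the form
\begin{equation}\label{chu}
\sum_\rho\binom{r-j}\rho_qq^{\binom\rho2}\prod_{i=1}^\rho\frac{(q^{n-r+i}\mp q^j)x}{1-q^{n-r+i}x}=\prod_{i=j}^{r-1}\frac{1\mp q^ix}{1-q^{n-i}x}.
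\end{equation}
The ratio of group orders in Lemma \ref{component} is $q^{\binom\rho2}\prod_{i=1}^\rho(q^i\mp1)$ for $M^\pm$.

(i) Here $A_\rho=\up^\rho\dn^\rho/([\rho]_q!)^2$. By \eqref{updown} its eigenvalue on $\FF_{r,j}$ is
$\binom{r-j}\rho_q\prod_{i=1}^\rho(q^{n-r+i}-q^j)/(q^i-1)$. Apply \eqref{chu}.

(ii) Over $\F_{q^2}$ we have
\[
\dn\delta_{r+1}-\up\delta_{r-1}=([n-r]_q-[r]_q)\,\delta_r.
\]
At a rational $W$ this is clear. At any other $W$, both terms on the left are 1 if $W$ meets its conjugate in a hyperplane, and 0 otherwise. Take the $j$-th component and use \eqref{updown} with $q^2$ for $q$. Induction on $r$ gives $\delta_{r,j}=c_r\,\delta_{j,j}^{(r)}$, with
\begin{equation}\label{ratio}
\frac{c_{r+1}}{c_r}=\frac{q^{r+1-j}+1}{q^{n-r}+q^j}.
\end{equation}
Now $A_\rho=\up^\rho\delta_{r-\rho}/[\rho]_{q^2}!$, whose $j$-th component is $\delta_{r,j}$ times
\[
\frac{c_{r-\rho}}{c_r}\binom{r-j}\rho_{q^2}=\binom{r-j}\rho_q\prod_{i=1}^\rho\frac{q^{n-r+i}+q^j}{q^i+1}.
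\]
Apply \eqref{chu} again.

(iii) By \eqref{updown}, \eqref{ratio} and adjointness, replacing $r$ by $r+1$ multiplies $\|\delta_{r,j}\|^2$ by
\[
\frac{(q^{n-r-j}-1)(q^{r+1-j}+1)}{(q^{n-r-j}+1)(q^{r+1-j}-1)}.
\]
It multiplies $w_j$ by the same factor. Also $\sum_j\|\delta_{r,j}\|^2=\binom nr_q$. By induction on $j$, taking $r=j$, it is enough to check that $\sum_jw_j=\binom nr_q$ for $r\le n/2$.

Write $(b)_j=\prod_{i=0}^{j-1}(1-bq^i)$. Letting one parameter tend to 0 in Rogers' terminating ${}_6\phi_5$ sum \cite[(II.21)]{GR} gives
\[
\sum_{j=0}^r\frac{1-bq^{2j}}{1-b}\,\frac{(b)_j(c)_j(q^{-r})_j}{(q)_j(bq/c)_j(bq^{r+1})_j}\Bigl(-\frac{q^r}c\Bigr)^jq^{-\binom j2}=c^{-r}\frac{(bq)_r}{(bq/c)_r}.
\]
For $b=-q^{-n-1}$ and $c=q^{r-n}$, the $j$-th term is $w_j/w_0$ and the right side is $\binom nr_q/w_0$.
\end{proof}

\subsection{The formula}

Define polynomials $\chi_k$ in $a,q$ by $\sum\chi_kx^k=1/(1-ax+qx^2)$. They form a basis of $\Q[q][a]$ over $\Q[q]$. Put $q=t^2$, and let $\int$ be the $\Q[q]$-linear map with
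\[
\int1=t^2,\qquad\int\chi_k=0\ \ (k\text{ odd}),\qquad\int\chi_k=2s_{k+2}\,t^{k+1}-1\ \ (k\ge2\text{ even}).
\]
Here $s_k$ is the dimension of the space of cusp forms of weight $k$ for $SL_2(\mathbb Z)$.

\begin{thm}\label{formula}
For all $1\le r\le n$, with $q=t^2$ and $j$ running from $0$ to $\min(r,n-r)$,
\begin{align*}
\sum_{d\ge1}P_{\qg}(t)\,x^d={}&\int\frac{N_{r,n}(x)-N_{r,n}(0)}{1-a+q}\\
&-\frac12\sum_jm_j\sum_{l\ge1}\frac{\phi(l)}l\log\bigl(1-\kappa^+_j(q^l,x^l)\bigr)\\
&+\frac14\sum_jw_j\left(\frac{(1+\kappa_j^-(q,x))^2}{1-\kappa_j^+(q^2,x^2)}-1\right).
\end{align*}
\end{thm}

\begin{proof}
The locus where $C$ has exactly $k$ nodes is the quotient, by the dihedral group of order $2k$, of the open part of $\Gamma_k$ where all chains are irreducible. Its number of points is the average, over the group elements $g$, of the number of points of the form twisted by $g$.

Let $K_l$ be the operator $K$ formed over $\F_{q^l}$, with $x^l$ in place of $x$. It counts components of positive degree with given ends, modulo $\Gm$. Likewise $\nu$ counts components of positive degree over $\F_q$ with conjugate ends, modulo the nonsplit torus, which has $q+1$ points.

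Let $g$ be a rotation of order $l$. A twisted point is a chain of $k/l$ components over $\F_{q^l}$ whose two ends differ by a generator $\sigma$ of the Galois group. The count is $\mathrm{tr}(\sigma K_l^{k/l})$. The trace of $\sigma$ on $\FF_j$ is $\binom nj_q$, so its trace on $\FF_{r,j}$ is $m_j$. The count is therefore $\sum_jm_j\,\kappa_j^+(q^l,x^l)^{k/l}$. Multiplying by $\phi(l)/2k$ and summing over $k$ and $l\mid k$ gives the second line.

Let $g$ be a reflection. A twisted point is a chain over $\F_{q^2}$, closed off at each end either by a rational node or by a component over $\F_q$ with conjugate ends. The reflections contribute $\frac12\langle\delta_r,K_2^i\nu\rangle$ for $k=2i+1$, and $\frac14\langle\delta_r,K_2^i\delta_r\rangle+\frac14\langle\nu,K_2^{i-1}\nu\rangle$ for $k=2i$. The total is
\[
\tfrac14\bigl\langle\delta_r+\nu,(1-K_2)^{-1}(\delta_r+\nu)\bigr\rangle-\tfrac14\langle\delta_r,\delta_r\rangle.
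\]
By Lemma \ref{eigen} this is the third line.

Adding \eqref{smoothcount}, we have computed $\#\Qb(\F_q)$ for every $q=p^s$. The sequences $s\mapsto\gamma^s$, for Weil numbers $\gamma$, are linearly independent. So there is a ring homomorphism on their span that sends such a sequence to $(-t)^w$, where $w$ is the weight of $\gamma$. It sends $q$ to $t^2$. By the trace formula and Theorem \ref{pure}, it sends $\#\Qb(\F_q)$ to $P_{\Qb}(t)$.

Finally, the sum $\sum_E\chi_k/|\Aut(E,0)|$ equals $q$ for $k=0$ and vanishes for odd $k$. For even $k\geq2$ it is $-1$ minus the trace of Frobenius on a space of dimension $2s_{k+2}$ that is pure of weight $k+1$ \cite{De69}, \cite{De80}. So it is sent to $\int\chi_k$. Clearing denominators in $q$ and applying the homomorphism to each coefficient gives the theorem.
\end{proof}

For example, $\Qb_1(G(2,4),2)$ has even Betti numbers $1,3,7,12,16,17,14,9,4,1$.

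\subsection{Consequences}

\begin{thm}\label{rankone}
The Poincar\'e polynomial of $\qp$ is given by \eqref{cycleindex}.
\end{thm}

\begin{proof}
For $r=1$, $N_{1,n}$ is $\sum_{h=0}^{n-1}\zeta(q^hx)$ plus a constant. So the first line of Theorem \ref{formula} contributes $q[nd]_q$ in degree $d$. In the other two lines $\kappa_1^\pm=0$, so only $j=0$ contributes. We have
\[
1-\kappa_0^+=\frac{1-p_1x}{1-q^nx},\qquad\kappa_0^-=\frac{(1+q^n)x}{(1+q)(1-q^nx)},\qquad w_0=\frac{(1+q)[n]_q}{1+q^n}.
\]
The second line contributes $\frac1{2d}\sum_{l\mid d}\phi(l)p_l^{d/l}-\frac12q^{nd}$. The third line simplifies to
\[
\frac14\left(\frac{(1+p_1x)^2}{1-p_2x^2}-\frac{1+q^nx}{1-q^nx}\right),
\]
so it contributes the last term of \eqref{cycleindex} minus $\frac12q^{nd}$. Add the three contributions.
\end{proof}

\begin{cor}\label{odd}
The odd rational cohomology of $\qg$ vanishes if and only if $\min(r,d)\le10$.
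\end{cor}

\begin{proof}
Odd powers of $t$ come only from $\int\chi_k$ with $k\ge10$ even. The coefficient of $x^d$ in the integrand has degree less than $\min(r,d)$ in $a$, which proves the vanishing.

At $q=1$ we have $N_{r,n}=\binom nr\zeta(x)^r$. So this coefficient becomes a combination of the $(2-a)^i$, $0\le i<\min(r,d)$, with positive coefficients. Each $\chi_k$ with $k$ even has nonnegative coefficient in $(2-a)^i$, and $\chi_{10}$ occurs when $i\ge10$. As $s_{12}=1$, the sum of the odd Betti numbers is positive when $\min(r,d)\ge11$.
\end{proof}

\begin{cor}\label{h2}
If $r,d\ge2$, then $h^2(\qg)=3$.
\end{cor}

\begin{proof}
Work modulo $q^2$. Then $\zeta(qx)\equiv1+q\eta x$, $\zeta(q^hx)\equiv1$ for $h\ge2$, and $\int1\equiv\int\eta\equiv q$. So only the unique path reaching height 0 contributes to the first line, and it gives $qx/(1-x)$. In the other lines, the terms with $j\ge1$ vanish because $m_j$, $w_j$ and $\kappa_j^\pm$ are divisible by $q$.

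If $r<n$, then $\kappa_0^+\equiv x+q(2x-x^2)$, $\kappa_0^-\equiv x+qx^2$ and $w_0\equiv1+2q$. The coefficient of $q$ in the last two lines is then $2x/(1-x)$. If $r=n$, then $\kappa_0^+\equiv x+qx$, $\kappa_0^-\equiv x+q(x+2x^2)$ and $w_0=1$. The coefficient is then $(x+x^2)/(1-x)$.
\end{proof}

\section{The nef cone}

From now on we work over $\C$ and assume $d\ge2$.

\subsection{Construction of curves}

We define three families of subsheaves of $\OO^r\subset\OO^n$.

\begin{itemize}
\item $\gamma_1$: take a general pencil of plane cubics with a base point $z$, and $S=\bigoplus\OO(-d_iz)$, where the $d_i$ attain $\tau(d,r)$. The section $z$ has self-intersection $-1$.
\item $\gamma_2$: fix a smooth $C$, and take $S=\OO(-D)\oplus\OO^{r-1}$ with $D$ moving in a pencil of degree $d$.
\item $\gamma_3$, for $r\geq 2$: fix a smooth $C$ and a divisor $D$ of degree $d$. On $C\times\p^1$, let $S$ be the kernel of $\OO^r\twoheadrightarrow\OO_{\p^1}(1)\twoheadrightarrow\OO_{\p^1}(1)|_{D\times\p^1}$.
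\end{itemize}

In each case $S$ is filtered by line bundles, and the Whitney formula gives the following table.
\[
\begin{array}{|l|c|c|c|}\hline
&\gamma_1&\gamma_2&\gamma_3\\\hline
\lambda&1&0&0\\
\HH+d^2\lambda&0&2d&0\\
\Theta+\tau(d,r)\lambda&0&0&d\\\hline
\end{array}
\]

\subsection{Nef classes}

\begin{thm}\label{nef}
For $r,d\ge2$, $\qg$ has Picard number 3, and its nef cone is spanned by $\lambda$, $\HH+d^2\lambda$ and $\Theta+\tau(d,r)\lambda$.
\end{thm}

\begin{proof}
By Corollary \ref{h2} and the table, the three classes form a basis modulo numerical equivalence, and every nef class is a nonnegative combination of them. The class $12\lambda$ is the pullback of a point of the $j$-line, so it is nef. We test the other two on a family over a smooth complete curve $B$.

Suppose first that the general fiber is smooth, and let $Y$ be the total space. For a general projection $\C^n\to\C^r$, the map $S\to\OO_Y^r$ is generically an isomorphism. It is also an isomorphism at the nodes and generic points of all singular fibers. Intersecting $S$ with a coordinate flag filters it with quotients $I_{Z_i}(-D_i)\subset\OO_Y$. Here $Z_i$ is finite, $D_i$ is effective, both lie in the smooth locus of $Y\to B$, and the vertical components of $D_i$ are whole fibers. Thus
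\[
\HH\cdot B=\sum_{i,j}D_i\cdot D_j,\qquad\Theta\cdot B\ge\sum_{i<j}D_i\cdot D_j.
\]
After a base change, $D_i$ is a sum of fibers and $d_i$ sections, with $\sum d_i=d$. Each section has self-intersection $-\lambda\cdot B\le0$. Hence $D_i\cdot D_j\ge-d_id_j\,\lambda\cdot B$, which gives both inequalities.

If the general fiber is nodal, then $\lambda\cdot B=0$. After a base change, cut the family along the nodes of the general fiber. Each piece $Y$ is a family of chains with two sections $\Sigma_0,\Sigma_\infty$, and $\omega_{Y/B}\equiv-\Sigma_0-\Sigma_\infty$. Apply the same argument to $Y$, choosing the projection so that no $D_i$ contains $\Sigma_0$ or $\Sigma_\infty$. The sections in the $D_i$ now have self-intersection $\ge0$, so $Y$ contributes nonnegatively to $\HH$ and to $\Theta$.
\end{proof}

For $r=1$ we have $\Theta=0$, and the same proof gives Cooper's nef cone, spanned by $\lambda$ and $\HH+d^2\lambda$.

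\section{Mori's program for $n\le2$}

Let $\Qb=\qp$ with $n\le2$. It is smooth and irreducible of dimension $nd$ \cite{MOP}. Its coarse space is projective, with rational Picard group of rank 2 \cite{C}. For $n=2$ a point is a tuple $(C,L,s_0,s_1)$ with $L=S^*$. For $n=1$ we regard $\Qb$ as the closed substack $s_1=0$, and restrict all constructions to it.

Let $\mathcal W$ be the set of energies of points of $\Qb$. There is no map of degree one from $C$ to $\p^1$, so $\mathcal W$ consists of the sums $\sum e_i^2$ over the partitions of $d$ and, if $n=2$, of $0,\dots,d-2$.

Let $\widehat Q\to\Qb$ be the $\Gm$-torsor of nonzero differentials $\omega\in H^0(\omega_C)$. A section of $b\lambda$ is a function on $\widehat Q$, said to have \emph{weight} $b$. The Weierstrass coefficients $g_2,g_3$, of weights 4 and 6, define a proper map $\widehat Q\to\A^2\setminus0$, for which $\HH$ is relatively ample. We will extend this family over the origin without adding a divisor.

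\subsection{Construction of sections}

For $\alpha,\beta\in\C^2$ put $u=\alpha_0s_0+\alpha_1s_1$ and $v=\beta_0s_0+\beta_1s_1$. Suppose that $u$ has zeros $z_1,\dots,z_d$, all at smooth points. Then $u$ identifies the Deligne pairing $\langle L,L\rangle$, which has class $\HH$, with $\bigotimes L|_{z_i}$. The derivative $u'=du/\omega$ is well defined at each $z_i$. For $I\subset\{1,\dots,d\}$ and a set $\Gamma$ of unordered pairs in $I$, define
\begin{equation}\label{Phi}
\Phi_{I,\Gamma}=\prod_{i\notin I}v(z_i)\;\prod_{i\in I}u'(z_i)\prod_{\{i,j\}\in\Gamma}\wp(z_i-z_j).
\end{equation}
This is a section of $\HH$ of weight $|I|+2|\Gamma|$.

On the smooth stack $\overline M_{1,0|d}$, the only pole of $\wp(z_i-z_j)$ is a double pole along $z_i=z_j$. It is cancelled by $u'(z_i)u'(z_j)$, so $\Phi_{I,\Gamma}$ is regular. With indeterminates $T_{I,\Gamma}$, put
\[
F=\prod_{\sigma\in S_d}\ \sum_{I,\Gamma}T_{I,\Gamma}\,\Phi_{\sigma I,\sigma\Gamma}.
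\]
This is symmetric in the $z_i$. For $n=2$ it is defined on $\widehat Q\times\C^4$ except where $u$ vanishes identically or at a node, a locus of codimension at least 2. So $F$ is a polynomial in $T,\alpha,\beta$ whose coefficients are homogeneous sections of $d!\,\HH$ on $\widehat Q$.

\begin{lem}\label{least}
At a point of energy $\varepsilon$, some coefficient of $F$ is nonzero, and the least weight of such a coefficient is $d!\,\varepsilon$.
\end{lem}

\begin{proof}
Take $\alpha,\beta$ general. The zeros of $u$ are the base points, with multiplicities $e_1,\dots,e_k$, together with simple zeros at which $v\ne0$. Let $I_0$ index the former, and let $\Gamma_0$ be the set of pairs with $z_i=z_j$. By \eqref{Phi}, $\Phi_{I,\Gamma}$ vanishes unless $I\supset I_0$ and $\Gamma\supset\Gamma_0$, and $\Phi_{I_0,\Gamma_0}\ne0$. Its weight is $\sum e_i+\sum e_i(e_i-1)=\varepsilon$.
\end{proof}

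Thus $g_2,g_3$ and the coefficients of $F$ define an equivariant morphism $\widehat Q\to\A^2\times\p^N$. Let $\YY$ be the closure of its image, and $\YY_0$ the fiber of $\YY$ over the origin.

\subsection{The fiber over the origin}

\begin{prop}\label{limits}
We have $\dim\YY_0\le nd-1$. At each point of $\YY_0$, the greatest weight of a nonzero coordinate lies in $d!\,\mathcal W$.
\end{prop}

\begin{proof}
Let $\K$ be the completed algebraic closure of the field of Laurent series over $\C$, and $R$ its valuation ring. A point of $\YY_0$ is the reduction of a $\K$-point of $\widehat Q$ with $|g_2|,|g_3|<1$. We may assume that $C$ is smooth and, if $n=2$, that there are no base points. Trivialize $\langle L,L\rangle$ so that the largest coefficient of $F$ has absolute value 1. Our point is then the reduction $F_0$ of $F$.

\emph{Step 1: discs.} Put $\varrho=\min(|g_2|^{-1/4},|g_3|^{-1/6})>1$. The series $\wp(z)=z^{-2}+\frac{g_2}{20}z^2+\cdots$ converges for $0<|z|<\varrho$. It identifies the disc $|z|<\varrho$ with the subgroup of $C(\K)$ where $|\wp|>\varrho^{-2}$, and there $\omega=dz$. Call the cosets of $\{|z|\le1\}$ \emph{unit discs}. For $z,z'$ in different unit discs, $|\wp(z-z')|<1$. For $z,z'$ in the same unit disc, $(z-z')^2\wp(z-z')$ reduces to 1.

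On each unit disc $D$, trivialize $L$ so that $s_0,s_1$ lie in the ring $R\langle z\rangle$ of restricted power series and do not both reduce to zero. Their reductions form a pair of complex polynomials $\bar s_D$, well defined up to a common scalar and a translation. Let $e_D$ be the larger of their degrees, and call $D$ \emph{special} if $e_D>0$.

Let $\ell_D(\alpha)$ be the coefficient of $z^{e_D}$ in the reduction $\bar u$ of $u$. If $\ell_D(\alpha)\ne0$, then $u$ has exactly $e_D$ zeros in $D$, by Weierstrass preparation. Hence $\sum e_D\le d$, with equality if $n=1$. Let $\Omega\subset\C^4$ be the open set where $\det(\alpha,\beta)$ and the $\ell_D(\alpha)$, for $D$ special, are nonzero.

\emph{Step 2: the reduction for fixed $(\alpha,\beta)\in\Omega$.} Evaluate \eqref{Phi} in the trivializations of Step 1. On each unit disc, write $u$ as a unit times $\prod(z-z_i)$, and cancel the poles of $\wp$ against the factors $z_i-z_j$. On a special disc the unit reduces to $\ell_D(\alpha)$. On a nonspecial disc containing a zero of $u$, we have $\bar u=0$ and $\bar v$ is a nonzero constant, so the unit has absolute value less than 1.

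It follows that all $|\Phi_{I,\Gamma}|\le1$. The reduction is zero unless the points indexed by $I$ lie in special discs and each pair in $\Gamma$ lies in one disc. In that case, up to a nonzero factor independent of $(I,\Gamma)$, it is the product over the special discs of the expressions \eqref{Phi} formed from $\bar u$, $\bar v$ and $\wp(z)=z^{-2}$.

Let $\overline F$ be built from these products as $F$ is built from the $\Phi_{I,\Gamma}$. It is a polynomial in $T$ with coefficients regular on $\Omega$, and up to a scalar it depends only on the pairs $\bar s_D$ for $D$ special. The largest permitted $(I,\Gamma)$ gives the product $\pm\prod\ell_D(\alpha)^{e_D}$. So $\overline F$ vanishes nowhere on $\Omega$, and its greatest weight is $d!\sum e_D^2$.

\emph{Step 3: dependence on $(\alpha,\beta)$.} We have used two trivializations of $\langle L,L\rangle$, the fixed one and that of Step 2. We claim that the absolute value of their ratio is constant on $\Omega$. For $n=1$ this is clear, since $u=\alpha_0s_0$.

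For $n=2$, compare them on the resultant $\Phi_{\emptyset,\emptyset}$. In the first trivialization it is $\det(\alpha,\beta)^d$ times a nonzero element of $\K$ independent of $\alpha,\beta$. In the second, its absolute value is that of the product, over the special discs, of the determinant of $v$ on the free $R$-module $R\langle z\rangle/(u)$. This determinant generates the Fitting ideal of $R\langle z\rangle/(u,v)=R\langle z\rangle/(s_0,s_1)$, which is independent of $\alpha,\beta$. The claim follows.

The constant is 1, as one sees at a general point of $\Omega$. Hence $F_0$ is $\overline F$ times an invertible function on $\Omega$. Up to a scalar, such a function is a monomial in $\det(\alpha,\beta)$ and the $\ell_D$. So the pairs $\bar s_D$ determine our point of $\YY_0$ up to countably many choices, and its greatest weight is $d!\sum e_D^2$.

\emph{Step 4: counting parameters.} Modulo scalars and translations, $\bar s_D$ depends on $n(e_D+1)-2$ parameters. For $n=1$ the total is at most $d-1$, and we are done. For $n=2$ it is $2\sum e_D$, and we are done if $\sum e_D\le d-2$.

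In the remaining cases, apply the residue theorem to $(v/u)\,\omega$. The sum of the residues in a special disc lies in $R$, and reduces to the sum of the finite residues of $(\bar v/\bar u)\,dz$. If $\sum e_D=d-1$, there is exactly one further pole. By Step 2 its residue $v/u'$ has absolute value greater than 1, which is impossible. If $\sum e_D=d$, the reduced residues add up to zero. General pairs $\bar s_D$ violate this condition, so there are at most $2d-1$ parameters.
\end{proof}

\subsection{The chamber decomposition}

\begin{thm}\label{mori}
Let $n\le2$ and $d\ge2$. The coarse space of $\qp$ is a Mori dream space. For $\mu\in\Q$, the stable base locus of $\HH+\mu\lambda$ is the set of quotients of energy greater than $\mu$. The rays bounding the Mori chambers are exactly those of $\lambda$ and of $\HH+\mu\lambda$ for $\mu\in\mathcal W$.
\end{thm}

\begin{proof}
As $\HH$ is relatively ample, the coarse space of $\widehat Q$ is finite over $\YY\setminus\YY_0$. It is therefore an open subset of the normalization $\YY'$ of $\YY$ in its function field. Since $\dim\YY'=nd+1$, Proposition \ref{limits} shows that the complement has codimension at least 2. Hence
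\[
\bigoplus_{k\ge0}\ \bigoplus_{b\in\mathbb Z}H^0(\Qb,\,k\,d!\,\HH+b\lambda)=\bigoplus_{k\ge0}H^0(\YY',\OO(k)).
\]
The right side is finitely generated, because $\YY'$ is finite over $\A^2\times\p^N$. Classes with $k<0$ have no sections, as they are anti-ample on the fibers over the $j$-line. So this is a Cox ring, and the coarse space of $\Qb$ is a Mori dream space \cite{HK}.

The same equality identifies the model of $\HH+\mu\lambda$ with the quotient $\YY'/\!\!/\Gm$ for the linearization given by $\mu$. It also identifies the stable base locus with the unstable locus in $\widehat Q$. Semistability can be tested in $\A^2\times\p^N$.

Let $d!\,\mu_-$ and $d!\,\mu_+$ be the least and greatest weights of the nonzero projective coordinates of a point of $\YY$. Off $\YY_0$, the point is semistable exactly when $\mu\ge\mu_-$, and $\mu_-$ is the energy by Lemma \ref{least}. This gives the stable base loci.

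On $\YY_0$, the point is semistable exactly when $\mu_-\le\mu\le\mu_+$. Both $\mu_-$ and $\mu_+$ lie in $\mathcal W$, by Proposition \ref{limits} applied to the two limits of its orbit. So the semistable locus is constant on each interval of $\Q\setminus\mathcal W$, and there are no walls other than those listed. The stable base locus is constant inside a Mori chamber and changes at each $\mu\in\mathcal W$, so every listed wall occurs.
\end{proof}

In particular the effective cone is spanned by $\lambda$ and $\HH+d\lambda$ for $n=1$, and by $\lambda$ and $\HH$ for $n=2$. For example, the walls of $\Qb_1(\p^1,4)$ are at $\mu=0,1,2,4,6,8,10,16$.

\end{document}
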